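\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\def\C{\mathbb C}\def\F{\mathbb F}\def\H{\mathbb H}\def\bO{\mathbb O}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\bS{\mathbb S}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fl{\mathfrak l}
\def\fq{\mathfrak q}\def\fc{\mathfrak c}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\eps{\varepsilon}\def\la{\lambda}\def\La{\Lambda}\def\bs{\backslash}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\codim}{codim}
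\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp mean square bounds for geodesic periods over\\ quaternionic and octonionic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal exponent in the mean square bound for geodesic periods on compact quaternionic and octonionic hyperbolic manifolds, for cycles of every dimension. In terms of the eigenvalue on the cycle, it is smaller by $1/2$ than the exponent of Frahm and Su. For complex hyperbolic manifolds of complex dimension $n\ge3$ we obtain a power saving, with an exponent within $O(n^{-1/2})$ of the optimal one. The main tool is square root cancellation in $L^p$ for certain unipotent averages, which we derive from Fourier decoupling.
\end{abstract}

\section*{Introduction}

Let $f$ be a Laplace eigenfunction on a locally symmetric space $X$ of rank one, and let $Y$ be a compact totally geodesic cycle in $X$. The coefficients of $f|_Y$ in an eigenbasis of $L^2(Y)$ are the \emph{geodesic periods} of $f$. They decay exponentially, at a rate dictated by representation theory. The power of the eigenvalue that accompanies the exponential depends on the global geometry of $X$.

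Frahm (M\"ollers) and Su \cite{FS} bounded this power in mean square. We find its optimal value in the quaternionic and octonionic cases, and we lower it in the complex case.

\subsection*{Statement of the results}

Let $\F=\C,\H$ and $n\ge2$, or $\F=\bO$ and $n=2$. Let $G$ be the identity component of the isometry group of $H^n_\F$, whose curvature is normalized to lie in $[-4,-1]$. Let $X=\Gamma\bs H^n_\F$ with $\Gamma\subset G$ discrete and torsion-free. Fix $1\le m<n$, let $H$ be the stabilizer of $H^m_\F$, put $\Gamma_H=\Gamma\cap H$, and assume that $Y=\Gamma_H\bs H^m_\F$ is compact. Write $d=\dim_\R\F$, $N=nd$ and $M=md$.

Let $f\in L^2(X)$ be an eigenfunction of norm one with eigenvalue $a$, and let $\{g_j\}$ be an orthonormal eigenbasis of $L^2(Y)$ with eigenvalues $b_j$. For $b_j>0$ put
\[
P_Y(f,g_j)=\int_Yfg_j,\qquad
\P_Y(f,g_j)=b_j^{-\frac{N-M-2}4}e^{\frac\pi2\sqrt{b_j}}P_Y(f,g_j).
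\]
The modified period of \cite{FS} has $|a-b_j|$ in place of $b_j$, and is $O(|\P_Y(f,g_j)|)$ when $b_j\ge2a$. Theorem A of \cite{FS} bounds the sum of its squares over $b_j\le T$ by $Ca^{-\frac{N-2}2}e^{\pi\sqrt a}\,T^{\frac{N-1}2}$, for $a\le T$. Our first result gains the factor $((1+a)/T)^{1/2}$, up to $T^\eps$.

\begin{thmalph}\label{A}
Let $\F=\H$ or $\bO$ and let $X$ be compact. For every $\eps>0$ there is $C=C_{\Gamma,\eps}$ such that for all $f$ and all $T\ge1$,
\[
\sum_{(1+a)^{3/2}\le b_j\le T}|\P_Y(f,g_j)|^2\le C\,(1+a)^{-\frac{N-3}2}e^{\pi\sqrt a}\;T^{\frac{N-2}2+\eps}.
\]
\end{thmalph}

For fixed $f$ we can also treat non-compact and complex hyperbolic manifolds.

\begin{thmalph}\label{B}
Let $X$ be arbitrary and $f\in L^2(X)\cap L^{2N/(N-2)}(X)$. Put
\[
\sigma=0\quad(\F=\H,\bO),\qquad
\sigma=\min\Big(\frac{2n-2}{3n-4},\sqrt{\frac8n}\,\Big)<1\quad(\F=\C,\ n\ge3).
\]
Then for all $\eps>0$ and $T\ge1$,
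\[
\sum_{0<b_j\le T}|\P_Y(f,g_j)|^2\le C_{\Gamma,f,\eps}\,T^{\frac{N-2+\sigma}2+\eps}.
\]
\end{thmalph}

The integrability condition holds whenever $f$ is bounded. This covers compact $X$ and all cusp forms. The exponent $\frac{N-2}2$ cannot be lowered:

\begin{thmalph}\label{C}
For all $\F,n,m$ there are a compact $X$, a cycle $Y$ and infinitely many eigenfunctions $f$ such that
\[
\limsup_{T\to\infty}\;T^{-\frac{N-2}2}\sum_{0<b_j\le T}|\P_Y(f,g_j)|^2>0.
\]
\end{thmalph}

Keeping a single term in Theorem \ref{B} improves the exponent $\frac{2N-M-3}4$ of \cite{FS} for individual periods.

\begin{coralph}
Under the hypotheses of Theorem \ref{B}, for $b_j>0$,
\[
|P_Y(f,g_j)|\le C_{\Gamma,f,\eps}\,b_j^{\frac{2N-M-4+\sigma}4+\eps}e^{-\frac\pi2\sqrt{b_j}}.
\]
\end{coralph}

We do not determine the optimal exponent for $\F=\C$, and we obtain no saving for $H^2_\C$ or in the range $b_j<(1+a)^{3/2}$. Our argument uses the root $2\alpha$, so it does not apply to real hyperbolic manifolds.

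\subsection*{Relation to previous work}

\begin{itemize}
\item For $\F\ne\R$, the bound of Frahm--Su \cite{FS} is the best earlier one known to us. It extends work of M\"ollers--{\O}rsted \cite{MO} and Su \cite{Su} on real hyperbolic manifolds. We use the value of the model period computed in \cite{FS}, but not the bound for the proportionality constants proved there.
\item The comparison of automorphic and model forms by positivity is due to Bernstein--Reznikov \cite{BR04}. The Sobolev norm argument in Lemma \ref{base} is also theirs \cite{BR02}. The uniqueness theorem we need is due to M\"ollers--{\O}rsted--Oshima \cite{MOO}.
\item Venkatesh \cite{Ve} bounded periods by combining short unipotent averages with the equidistribution of translated orbits. Section \ref{s4} follows this pattern, with $L^p$ estimates in place of a spectral gap.
\item The decoupling inequalities are those of Bourgain--Demeter \cite{BD} and Guo--Oh--Zhang--Zorin-Kranich \cite{GOZZ}. The broad--narrow alternative comes from Bourgain--Guth \cite{BG}. The use of projection theory on a complement of a subalgebra is familiar from effective homogeneous dynamics, see Lindenstrauss--Mohammadi \cite{LM}.
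\end{itemize}

\subsection*{Method of proof}

The examples in Theorem \ref{C} come from a closed $\F$-hypersurface of $X$ orthogonal to $Y$. We therefore use test vectors concentrated near boundaries of $\F$-hyperplanes. This bounds the mean square of the periods by an integral $\int_{\Gamma\bs G}\Theta^2W$. Here $\Theta$ is essentially the average of an automorphic function over a large piece of a hyperplane, and $W$ measures how often that hyperplane meets $Y$ almost orthogonally. We estimate $\Theta$ in $L^{2N/(N-2)}$ and $W$ in $L^{N/2}$, and apply H\"older's inequality.

Both estimates rest on Proposition \ref{avg}. A single decoupling does not prove it, because the frequencies depend linearly on the center of the unipotent group. We alternate between two decouplings. The second uses the cross product on $\Im\F$, which vanishes for $\F=\C$.

\subsection*{Structure of the paper}

Section \ref{s1} contains the structure theory and the reduction to proportionality constants. Section \ref{s2} treats unipotent averages and Section \ref{s3} the weight $W$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}, and Theorem \ref{C} in Section \ref{s5}. The Appendix states the two results from Euclidean harmonic analysis that we use.

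Throughout,
\[
p_N=\tfrac{2N}{N-2},\qquad \rho=\tfrac12(N+d-2),\qquad \rho_H=\tfrac12(M+d-2).
\]
We put $\iota=1$ for $\F=\C$ and $\iota=0$ otherwise. The letter $c$ denotes small positive constants. A quantity is \emph{negligible} if it is $O(P^{-j})$ for any prescribed $j$, where $P$ is the large parameter under discussion.

\section{Geodesic periods and principal series}\label{s1}

\subsection{Group decompositions}

Realize $H^n_\F$ as the unit ball in $\F^n$, with center $o$, boundary $\bS$ and standard basis $e_1,\dots,e_n$. Write $\xi=(\xi',\xi'')\in\F^m\oplus\F^{n-m}$. Let $K$, $H$, $H'$, $L$ be the stabilizers of
\[
o,\qquad \widetilde Y=\{\xi''=0\},\qquad\{\xi_n=0\},\qquad\widetilde Z=\{\xi_1=0\}.
\]
They are the fixed groups of commuting involutions. Let $\fg=\fl\oplus\fq$ be the eigenspace decomposition for the involution of $L$.

Let $\delta_s\in L$ be the transvection with $\delta_so=-\tanh(\log s)e_n$, and let $\fg_j=\fl_j\oplus\fq_j$ be the eigenspace on which $\Ad(\delta_s)=s^j$. The stabilizer of $e_n$ has Lie algebra $\fg_{\le0}$. The groups $V^\pm=\exp(\fl_{\pm1}+\fl_{\pm2})$ have homogeneous dimension $N-2$.

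The $L$-module $\fq$ is the standard module $\F^{n-1,1}$, which for $\F=\bO$ means the spin module of $\mathrm{Spin}(8,1)$. A null basis gives identifications $\fq_{\pm1}\simeq\F$, $\fq_0\simeq\fl_1\simeq\F^{n-2}$ and $\fl_{\pm2}\simeq\Im\F$ with the following properties. For $y=\exp(x+z)\in V^+$ and $v\in\fq$, the $\fq_1$-component of $\Ad(y^{-1})v$ is
\begin{equation}\label{proj}
\varpi_y(v)=v_1+x^*v_0+(z+\tfrac12|x|^2)v_{-1}.
\end{equation}
Moreover,
\begin{equation}\label{bracket}
[[z,z'],w]=z(z'w)\qquad(z\in\fl_2,\ z'\in\fl_{-2},\ w\in\fq_1).
\end{equation}
The centralizer of the $\delta_s$ in $K\cap L$ is transitive on spheres in $\fq_1$. The isometry $\xi\mapsto-\xi$ lies in $K\cap L$ and reverses the grading, so every statement about $V^+$ has a mirror image for $V^-$.

The orbit $He_n$ is open, and the involution of $H'$ exchanges $\fg_1$ and $\fg_{-1}$. From this and the block form of $H$ and $H'$ one reads off
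\begin{equation}\label{position}
\fg=\fh+\fg_{\le0},\qquad\dim(\fh\cap\fq)=M,\qquad\fh\cap\fq\subseteq\fh',\qquad\fq=(\fh'\cap\fq)\oplus\fq_{-1}.
\end{equation}

\subsection{Principal series representations}

Let $\cP^{2\rho}$ be the Poisson kernel of the ball. The group $G$ acts on $I(\la)=C^\infty(\bS)$ by
\[
\pi(g)u(\xi)=\cP(go,\xi)^{\la+\rho}u(g^{-1}\xi).
\]
We use coordinates $\xi=y\exp(w)e_n$ on $\bS\setminus\{-e_n\}$, with $y\in V^+$ and $w\in\fq_1$. In the \emph{non-compact picture}, $u$ becomes the function $(\pi(y\exp w)^{-1}u)(e_n)=\mathsf j^{\la+\rho}u(\xi)$ of $(y,w)$, where $\mathsf j$ is smooth and positive. There $V^+\exp\fq_1$ acts by left translations, and $\pi(\delta_s)$ is $s^{-\la-\rho}$ times composition with $\delta_{1/s}$.

The Cayley transform shows that $|\xi_1|$ is a constant multiple of $|w|\,\mathsf j$. It also shows that, locally in $C^\infty$ as $q\to\infty$,
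\begin{equation}\label{cayley}
\mathsf j\circ\delta_{1/q}=1+O(q^{-2}),\qquad q\,\xi'\circ\delta_{1/q}\longrightarrow\text{a surjective linear map of }(x,w).
\end{equation}
The function $|\xi''|^{-\la-\rho}$ is $\pi(H)$-invariant. Likewise $|\xi_1|^{-\la-\rho}$ is $\pi(L)$-invariant; in the non-compact picture it is a multiple of $|w|^{-\la-\rho}$.

Write $a=\rho^2-\la^2$ with $\la\in i[0,\infty)\cup(0,\rho]$. Then $1$ is a cyclic vector of $I(\la)$, and there is an equivariant map
\[
I(\la)\to C^\infty(\Gamma\bs G),\quad u\mapsto\theta_u,\qquad\text{with }\theta_1=f.
\]
It is continuous into $L^p(\Gamma\bs G)$ if $f\in L^p$. Indeed, by the Casselman--Wallach theorem \cite[Ch.~11]{Wa}, the map $\varphi\mapsto\pi(\varphi)1$ from the rapidly decreasing functions on $G$ to $I(\la)$ is an open surjection. For $\la\in i\R$, the map $u\mapsto\theta_u$ is an isometry for the $L^2$-norms.

\subsection{Proportionality}

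Write $b_j=\rho_H^2-\nu_j^2$. All but finitely many $\nu_j$ are imaginary. For $\nu\in i\R$ and unit vectors $\omega\in\F^m$ put
\[
A_\nu u(\omega)=\int_\bS u(\xi)\,|\xi''|^{\la-\rho}\,\cP(\xi',\omega)^{\rho_H+\nu}\,d\xi,\qquad
\cP(\xi',\omega)=\frac{(1-|\xi'|^2)^{1/2}}{|1-\omega^*\xi'|}.
\]
By \cite[Theorem 4.1]{MOO}, this operator spans the space of $H$-intertwiners from $I(\la)$ to the spherical principal series of $H$ with parameter $\nu$. The hypothesis $\la+\rho-\rho_H\pm\nu\notin-2\Z_{\ge0}$ of that theorem holds because the real part is positive. Hence, for the imaginary $\nu_j$, there are constants $c_j$ with
\begin{equation}\label{prop}
\int_{\Gamma_H\bs H}\theta_u\,g_j=c_j\int A_{\nu_j}u(\omega)\,d\omega.
\end{equation}
Bessel's inequality for the representations generated by the $g_j$ gives, as in \cite[\S4.1]{FS},
\begin{equation}\label{bessel}
\sum_j|c_j|^2\,\|A_{\nu_j}u\|_2^2\le\int_{\Gamma_H\bs H}|\theta_u|^2 .
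\end{equation}

By \cite[Theorem 3.1]{FS} and the duplication formula,
\[
|P_Y(f,g_j)|\asymp|c_j|\left|\frac{\Gamma(\frac{\la+\rho-\rho_H+\nu_j}2)\,\Gamma(\frac{\la+\rho-\rho_H-\nu_j}2)}{\Gamma(\frac{\la+\rho}2)\,\Gamma(\frac{\la+\rho-d+2}2)}\right|.
\]
For $|\nu_j|\ge2|\la|+1$, Stirling's formula turns this into
\begin{equation}\label{stirling}
|\P_Y(f,g_j)|^2\asymp(1+a)^{-\frac{N-2}2}e^{\pi\sqrt a}\,|\nu_j|^{2\Re\la}|c_j|^2 .
\end{equation}
So we must estimate, for large $\La$, the quantity
\[
\cE(\La)=\La^{2\Re\la}\sum_{\La/2\le|\nu_j|\le\La}|c_j|^2 .
\]

\section{Square root cancellation in unipotent averages}\label{s2}

Let $2\le p\le p_N$ and $R,S\gtrsim1$. For a smooth function $\theta$ on $\Gamma\bs G$ put
\[
\|\theta\|_{p,R,l}=\sup_{j\le l}\ \sup\|X_1\cdots X_j\theta\|_p,
\]
where each $X_i$ is either a unit vector of $\fl$ or a vector of length $1/R$ in $\fq$. Fix a Schwartz function $\kappa$ on $\fq_1$ such that $\widehat\kappa$ has compact support and equals $1$ near $0$. For $\psi$ supported in a fixed compact subset of $V^+$, define
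\[
\theta^\flat(g)=\int_{\fq_1}\theta(g\exp(w/R))\kappa(w)\,dw,\qquad
\cA_S^\psi\theta(g)=\int_{V^+}\theta(gy\delta_{1/S})\psi(y)\,dy.
\]

\begin{prop}\label{avg}
For every $\eps>0$ there is $l$ such that, uniformly in $R$ and $S$,
\[
\|\cA_S^\psi(\theta-\theta^\flat)\|_p\lesssim S^{-\frac{N-2}2+\iota(1-\frac2p)+\eps}\,\|\psi\|_{C^l}\|\theta\|_{p,R,l}.
\]
\end{prop}

\subsection{Decoupling on $\Gamma\bs G$}

Let $Q:\R^k\to\R^{k'}$ be either a non-degenerate quadratic form in $k=N-2$ variables or, for $d\ge4$, the cross product $(z,s)\mapsto z\times s=\Im(zs)$ on $\Im\F\oplus\Im\F$. Let $v\mapsto X_v$ be a linear map $\R^{k+k'}\to\fg$. Let $D$ be a power of two and let $\eps$ be small.

\begin{lem}\label{dec}
For $\tau\in D^{-1}\Z^k$ with $|\tau|\le D^\eps$, let $F_\tau$ be a sum of $O(D^{3k})$ functions $F$ on $\Gamma\bs G$. Suppose that each $F$ satisfies
\begin{equation}\label{eigen}
\big\|\big(X_v-i\langle v,(t,Q(t))\rangle\big)^jF\big\|_p\lesssim(D^{-3}|v|)^j\qquad(0\le j\le l)
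\end{equation}
for some $t=\tau+O(1/D)$ and all $v$. Then
\[
\Big\|\sum_\tau F_\tau\Big\|_p\lesssim D^{\frac k2+O(\eps)}\max_\tau\|F_\tau\|_p+D^{O(1)-l/2}.
\]
For $k=2$ and $k'=0$, the same holds with an extra factor $D^{1-2/p}$.
\end{lem}

\begin{proof}
Taylor's formula along the one-parameter group of $X_v$ writes $F(g\exp X_v)$ as $e^{i\langle v,(t,Q(t))\rangle}$ times a polynomial in $v$, plus a remainder. By \eqref{eigen}, the remainder has norm $O((D^{-3}|v|)^l)$ in $L^p(dg)$.

Multiply by $\varphi(D^{-5/2}v)$, where $\varphi\ne0$ is a Schwartz function with Fourier support in the unit ball. For each $g$, the main term then has Fourier support within $D^{-5/2}$ of $(t,Q(t))$. Rescale $t$ by $D^{-\eps}$ and apply Theorem \ref{gozz} to the main terms, grouped according to $\tau$. Integrate the $p$-th power of the resulting inequality over $g$, and use that right translation by $\exp X_v$ preserves $L^p$-norms. The remainders contribute $D^{O(1)-l/2}$.

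For $k'=0$ use instead the decoupling constant $D^{k(1-2/p)}$, obtained by interpolating between $p=2$ and $p=\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{avg}}

Normalize the norms on the right to be one. Fix an integer $J\ge1/\eps$ and a power of two $D\asymp S^{1/J}$. The argument has at most $2J$ steps, so it uses boundedly many derivatives of $\theta$ and $\psi$.

\emph{Reduction.} With $\kappa_1(w)=2^d\kappa(2w)-\kappa(w)$ we have
\[
(\theta-\theta^\flat)(g)=\sum_{j\ge0}\int\theta\big(g\exp(w/2^jR)\big)\kappa_1(w)\,dw .
\]
All moments of $\kappa_1$ vanish, so the $j$-th term has norm $O(2^{-jl})$. Only $O(\log S)$ terms matter, and after replacing $R$ by $2^jR$ we may take $j=0$.

For $A\ge1$, $b\in\{8,9\}$ and an amplitude $\alpha$ on $\fl_1\times\fl_2\times\R\times\Im\F$, put
\[
F_{A,b}[\alpha](g)=\int\theta\Big(g\exp(Ax+D^bA^2z)\exp\frac{D^4r+D^bs}R\Big)e^{iD^4r}\alpha(x,z,r,s)\,dx\,dz\,dr\,ds .
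\]
For $b=8$ we allow $\alpha$ in a bounded subset of Schwartz space. For $b=9$ we allow $e^{iD\langle\phi_0,s\rangle}\alpha$ with $|\phi_0|\le D^\eps$, where $(1+|\phi_0|)^j\alpha$ is bounded in Schwartz space for every $j$.

Cut $\widehat\kappa_1$ smoothly into boxes of length $D^{-4}$ in the radial direction and $D^{-8}$ in the other directions. By a rotation in $K\cap L$ and a change of $R$ by a bounded factor, we can move the center of a given box to the real frequency $1$. Also cut $\psi$ into pieces of width $D^{-4}$ in $x$. Up to right translations, this reduces the problem to $D^{O(1)}$ functions $F_{S/D^4,8}[\alpha]$.

Suppose that $A\ge D^{C_0}$, where $C_0$ is a large absolute constant. We prove that, up to negligible errors,
\begin{align}
\|F_{A,8}[\alpha]\|_p&\lesssim D^{-\frac{N-2d}2+O(\eps)}\sup\|F_{A/D,9}[\alpha']\|_p,\label{step1}\\
\|F_{A,9}[\alpha]\|_p&\lesssim D^{-(d-1)+\iota(1-\frac2p)+O(\eps)}\sup\|F_{A,8}[\alpha']\|_p,\label{step2}
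\end{align}
with suprema over families of allowed amplitudes. Together these divide $A$ by $D$ and gain the factor $D^{-\frac{N-2}2+\iota(1-\frac2p)+O(\eps)}$. After $J-O(1)$ rounds the trivial bound $\|F_{A,8}[\alpha]\|_p\lesssim1$ finishes the proof, since $D^{O(1)}=S^{O(\eps)}$.

\emph{Differentiating the pieces.} In each step we cut $\alpha$ smoothly at scale $D^{-1}$ in certain variables, which gives the functions $F_\tau$. Those with $|\tau|>D^\eps$ are negligible. We then cut each $F_\tau$ at scale $D^{-4}$ in the same variables, and verify \eqref{eigen} for these \emph{fine pieces}. We may assume $|v|=1$. In the size estimates we suppress factors $D^{O(\eps)}$ and polynomial weights absorbed by the amplitude.

Let $y\exp w$ be the group element in the integrand. Applying $X_v$ to the integral amounts to applying $\widetilde X=\Ad(y\exp w)^{-1}X_v$ to $\theta$. Let the components in $\fg_{\le0}$ act on $\theta$, and integrate the others by parts. The latter are coordinate derivatives, apart from the usual bracket terms in the direction of $\fl_2$. All coefficients are polynomials, so bounds on them imply the corresponding bounds on their derivatives.

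The amplitude of a fine piece varies on scales at least $D^{-4}A$ in $\fl_1$ and $D^{b-4}A^2$ in $\fl_2$. Consider components of $\widetilde X$ of size
\begin{equation}\label{harmless}
O(D^{b-7}A^2)\text{ in }\fl_2,\quad O(D^{-7}A)\text{ in }\fl_1,\quad O(D^{-3})\text{ in }\fl_{\le0},\quad O(D^{-3}/R)\text{ in }\fq_{\le0}.
\end{equation}
They produce $D^{-3}$ times fine pieces of the same shape, in which $\theta$ may be replaced by one of its normalized derivatives. If the $\fq_1$-component $\widetilde X_1$ does the same after subtracting $i\langle v,(t,Q(t))\rangle$, then \eqref{eigen} follows by iteration.

\emph{Proof of \eqref{step1}.} We cut in $(x,z,\phi)$, where $\phi$ is the Fourier dual variable of $s$. These are $N-2$ variables. For $v_1,v_{-1}\in\Im\F$, $v_0\in\F^{n-2}$ and $v_*\in\R$, put
\[
X_v=\frac1R\Big(D^8v_1,\ \frac{v_0}A,\ \frac{v_{-1}+D^8v_*}{D^8A^2}\Big)\in\fq_1\oplus\fq_0\oplus\fq_{-1}.
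\]
The $\fg_j$-component of $\widetilde X$ is $O(D^{O(1)}A^{j-1}/R)$, so \eqref{harmless} holds. By \eqref{proj},
\[
R\widetilde X_1=D^8(v_1+zv_*)+x^*v_0+zv_{-1}+\tfrac12|x|^2v_*+O(D^{-8}).
\]
Its real part is $O(1)$ and its imaginary part is $O(D^8)$.

The kernel of a fine piece is $e^{iR\langle1+D^{-8}\phi,w\rangle}$ times an amplitude that varies on scale $D^4/R$ in $\Re w$ and $D^{12}/R$ in $\Im w$. Differentiating this amplitude gives a factor $O(D^{-4})$. Differentiating the exponential gives $-i$ times
\[
\langle\phi,v_1\rangle+\langle x,v_0\rangle-\langle z,v_{-1}\rangle+\big(\tfrac12|x|^2+\langle\phi,z\rangle\big)v_*+O(D^{-8}),
\]
which is constant on the piece up to $O(D^{-4})$. After changing signs in $v$, we obtain \eqref{eigen} for the non-degenerate form $Q=\frac12|x|^2+\langle\phi,z\rangle$.

After recentering and rescaling, each $F_\tau$ is $D^{-(N-d-1)}$ times a right translate of some $F_{A/D,9}[\alpha']$. Here $\phi_0$ is the $\phi$-coordinate of $\tau$. Since $\frac{N-2}2-(N-d-1)=-\frac{N-2d}2$, Lemma \ref{dec} gives \eqref{step1}.

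\emph{Proof of \eqref{step2}.} Now we cut in $(z,s)$. On a fine piece the factor $e^{iD\langle\phi_0,s\rangle}$ can be absorbed in the amplitude. By transitivity on spheres, there is a linear map $v_0\mapsto U_{v_0}$ from $\Im\F$ to $\fl_0$ with $\Re[U_{v_0},s]=\langle s,v_0\rangle$ for $s\in\Im\F\subset\fq_1$. For $v_0,v_{-1},v_{-2}\in\Im\F$, put
\[
X_v=\frac{v_{-1}}{RD^9A^2}+\frac{U_{v_0}}{D^9}+\frac{v_{-2}}{D^{18}A^2}\in\fq_{-1}\oplus\fl_0\oplus\fl_{-2}.
\]
The components of $\widetilde X$ in $\fl_2$, $\fl_1$, $\fl_{\le0}$ and $\fq_{\le0}$ are $O(A^2)$, $O(D^{-9}A)$, $O(D^{-9})$ and $O(D^{O(1)}/(AR))$ respectively. So \eqref{harmless} holds. By \eqref{proj} and \eqref{bracket},
\[
R\widetilde X_1=zv_{-1}+[U_{v_0},s]-z(v_{-2}s)+O(D^{-5}).
\]
This is $O(1)$, and the amplitude varies on scale at least $D^4/R$ in $w$. The exponential $e^{iR\Re w}$ contributes $-i$ times
\[
-\langle z,v_{-1}\rangle+\langle s,v_0\rangle-\langle z\times s,v_{-2}\rangle+O(D^{-5}).
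\]
Thus \eqref{eigen} holds with $Q=z\times s$. For $\F=\C$ we omit $v_{-2}$ and take $k'=0$.

Each $F_\tau$ is $D^{-2(d-1)}$ times a right translate of some $F_{A,8}[\alpha']$. Lemma \ref{dec} with $k=2(d-1)$ gives \eqref{step2}.\qed

\section{Hyperplanes almost orthogonal to the cycle}\label{s3}

\subsection{The weight}

Identify a small neighborhood $\mathcal O$ of $1$ in $G$ with a neighborhood of a given point of $\Gamma\bs G$. Using \eqref{position}, define $\beta:\mathcal O\to\fq_{-1}$ by
\[
\beta(\exp(v)l)\equiv v\pmod{\fh'\cap\fq}\qquad(v\in\fq,\ l\in L).
\]
This function is right $L$-invariant, and it vanishes on products of small elements of $H$ and $L$. Each map $w\mapsto\beta(g\exp w)$, $w\in\fq_{-1}$, is a diffeomorphism near $0$.

Let $\cH$ be a compact neighborhood of $1$ in $\{\beta=0\}$, and let $\cH_R\subset\mathcal O$ be its $c/R$-neighborhood. Let $B$ be the closed unit ball of $V^-$. For $q,R\ge1$ and $g\in\Gamma\bs G$, put
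\[
E_R(g)=\{y\in B:gy\delta_q\in\cH_R\},\qquad W_{q,R}(g)=|E_R(g)|.
\]
Then $W_{q,R}\lesssim1$, $\int W_{q,R}\lesssim R^{-d}$, and $W_{q,R}$ decreases with $R$.

\begin{lem}\label{level}
For $1\le R\le q$ and $\eps>0$ we have $W_{q,R}\le Cq^\eps R^{-d}+W'$, where $W'\ge0$ and
\[
\int(W')^{p_N}\lesssim R^{-d}q^{-N+\iota(p_N-2)+\eps}.
\]
\end{lem}

\begin{proof}
Majorize $1_B$ by a smooth $\psi$. Majorize $1_{\cH_R}$ by $\chi\,\varphi_0(R\beta)$, where $\chi\in C_c^\infty(\mathcal O)$ and $\widehat\varphi_0\in C_c^\infty$. Decompose $\varphi_0(R\,\cdot)$ dyadically in frequency. Frequencies below $q^{\eps/d}$ contribute $O(q^\eps R^{-d})$.

The piece at frequency $R'\lesssim R$ is $(R'/R)^d\theta$ with $\theta=\chi\,\varphi(R'\beta)$. Here $\varphi$ is bounded in Schwartz space and has Fourier support in a fixed annulus. Since $\beta$ is right $L$-invariant, $\|\theta\|_{p_N,R',l}\lesssim R'^{-d/p_N}$.

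Form $\theta^\flat$ along $\fq_{-1}$ at scale $R'$, with $\widehat\kappa$ supported close to $0$. The derivative of $\beta$ along $\fq_{-1}$ is invertible, so $\theta^\flat$ is negligible by non-stationary phase. Now apply the mirror image of Proposition \ref{avg} with $S=q$, and sum over $R'$.
\end{proof}

In the rest of this section $\varpi_y$, $y\in V^-$, denotes the mirror image of \eqref{proj}. For $y\in B$ and $v\in\fq$,
\begin{equation}\label{move}
g\exp(v/q)\,y\delta_q=gy\delta_q\exp\big(\varpi_y(v)+O(|v|/q)\big).
\end{equation}
For $\F\ne\bO$, regard $\varpi_y$ as the row vector $(1,x^*,z+\frac12|x|^2)$. If $\Pi\subset\F^n$ is a left $\F$-subspace of codimension $j\ge1$, then
\begin{equation}\label{sublevel}
|\{y\in B:\dist(\varpi_y,\Pi)\le t\}|\lesssim t^{dj-1}.
\end{equation}
Indeed, the vectors $\zeta\varpi_y$ with $\zeta\in\F$, $1\le|\zeta|\le2$, parametrize a compact real hypersurface. The $t$-neighborhood of the part in question lies within $O(t)$ of $\Pi$, so it has volume $O(t^{dj})$.

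\subsection{The quaternionic and octonionic cases}

\begin{prop}\label{weightH}
If $d\ge4$, then $\|W_{q,q}\|_{N/2}\lesssim q^{-4+\eps}$ for every $\eps>0$.
\end{prop}

\begin{proof}
Write $W=W_{q,q}$ and $I(q)=\int W^{N/2}$.

\emph{Narrow points.} Let $D$ be a large constant. Cover $B$ by the interiors of $O(D^{N-2})$ sets $y_k\delta_DB\delta_D^{-1}$. Call $g$ \emph{narrow} if one of them contains half of $E_q(g)$, and \emph{broad} otherwise. At a narrow point,
\[
W(g)\le2D^{2-N}W_{q/D,q/D}(gy_k\delta_D)
\]
for some $k$. So the narrow points contribute at most $CD^{-(N-2)^2/2}I(q/D)$, with $C$ independent of $D$. Since $N\ge8$, we have $(N-2)^2/2>2N$. By induction on $q$, it suffices to show that the broad points contribute $O(q^{-2N+O(\eps)})$.

\emph{Transversality.} Let $\Delta(y_1,\dots,y_n)$ be the absolute value of the real determinant of $(\varpi_{y_1},\dots,\varpi_{y_n}):\fq\to\F^n$. Put $\cD(g)=\int_{E_q(g)^n}\Delta$. We claim that at broad points
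\begin{equation}\label{broad}
\cD\gtrsim W^{n+\gamma},\qquad\gamma=\sum_{j=1}^{n-2}\frac d{dj-1}\le n-\frac53.
\end{equation}
For $n=2$ we have $\Delta=|z_1-z_2|^d$. For $\F=\H$ we have $\Delta=\prod h_i^d$, where $h_i$ is the distance from $\varpi_{y_i}$ to the span of the preceding rows.

Choose the $y_i$ successively in $E_q(g)$. Always $h_1\ge1$. By broadness, half of the $y_2$ are at distance $\gtrsim1$ from $y_1$. For $i\ge3$, \eqref{sublevel} shows that half of the $y_i$ have $h_i\gtrsim W^{1/(dj-1)}$, where $j=n-i+1$. This proves \eqref{broad}. Since $p_N\le8/3$,
\begin{equation}\label{room}
n-1+\gamma+p_N\le2n\le N/2.
\end{equation}

\emph{A stopping scale.} Put $\tau_R=C'q^\eps R^{-d}$ with $C'$ large. The set where $W\le\tau_q$ contributes at most
\[
\tau_q^{N/2-1}\int W\lesssim q^{-dN/2+O(\eps)}\le q^{-2N+O(\eps)}.
\]
Every other point lies in one of the $O(\log q)$ sets
\[
\Omega_R=\{W_{q,R}>\tau_R,\ W_{q,R/2}\le\tau_{R/2}\},\qquad R=2^{-j}q\ge2.
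\]
Let $\Omega_R^+$ be the set of $g$ such that $g_1=g\exp(v_1/q)\in\Omega_R$ for some $v_1\in\fq$ with $|v_1|\le c/R$. By \eqref{move}, $W_{q,R/2}>\tau_R$ on $\Omega_R^+$. Lemma \ref{level} therefore gives
\[
|\Omega_R^+|\lesssim\tau_R^{-p_N}R^{-d}q^{-N+\eps}.
\]

Fix $g\in\Omega_R^+$ and $g_1$ as above, and let $|v|\le c/R$. By \eqref{move}, the condition $y\in E_q(g\exp(v/q))$ has two consequences. First, $y$ lies in $E_{R/2}(g_1)$, a set of measure $O(\tau_R)$. Second, $\varpi_y(v)$ lies in a set of measure $O(q^{-d})$ that depends only on $g$ and $y$, because $\beta$ is a diffeomorphism along $\fq_{-1}$. The change of variables $v\mapsto(\varpi_{y_i}(v))_i$ has Jacobian $\Delta$, so
\[
\int_{|v|\le c/R}\cD(g\exp(v/q))\,dv\lesssim\tau_R^nq^{-N}.
\]
Averaging over $v$ yields $\int_{\Omega_R}\cD\lesssim R^N|\Omega_R^+|\tau_R^nq^{-N}$.

On $\Omega_R$ we have $W\lesssim\tau_R$. By \eqref{broad}, the broad points of $\Omega_R$ contribute at most a constant times
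\[
\tau_R^{N/2-n-\gamma}\int_{\Omega_R}\cD\lesssim q^{-2N+O(\eps)}R^{d(n-1+\gamma+p_N-N/2)}.
\]
The exponent of $R$ is non-positive by \eqref{room}.
\end{proof}

\subsection{The complex case}

\begin{prop}\label{weightC}
Let $\F=\C$ and $R=q^J$ with an integer $1\le J\le n$. Then $\|W_{q,R}\|_n\lesssim R^{-2+J/n}$.
\end{prop}

\begin{proof}
View $G/L$ as the set of positive lines in $\C^{n,1}$, with base point $\C e_1$ and $\fq=e_1^\perp$. Then $|\beta(g)|\asymp|\langle ge_1,e_n\rangle|$. For small $v$, the vector $\exp(v)e_1$ is proportional to $e_1+\varkappa(v)v$, where $\varkappa$ is smooth, $\Ad(L)$-invariant and $\varkappa(0)=1$.

Fix $g$, and use the coordinate $\tilde v=\varkappa(v/q)v$ on $\{|v|\le c\}$. For each $y$, the condition $y\in E_R(g\exp(v/q))$ confines $\tilde v$ to a slab
\[
|\varpi'_y(\tilde v)-\mathrm{const}|\lesssim1/R,
\]
where $\varpi'_y=\varpi_y+O(1/q)$ is complex linear. The intersection of $n$ such slabs has volume $\lesssim\prod_i\min(1,(Rh_i)^{-2})$, where $h_i$ is the distance from $\varpi'_{y_i}$ to the span of its predecessors.

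Put $j=n-i+1$. By \eqref{sublevel}, the $y_i$ with $h_i\le t$ have measure $O((t+1/q)^{2j-1})$. So the $i$-th factor has integral $O(R^{-2}+q^{1-2j})$. Integrating successively over $y_n,\dots,y_1$ gives
\[
\int_{|v|\le c}W_{q,R}(g\exp(v/q))^n\,dv\lesssim\mathsf m(g)\prod_{j=1}^n(R^{-2}+q^{1-2j})\lesssim\mathsf m(g)\,R^{-2n+J}.
\]
Here $\mathsf m(g)=|\{y\in B:gy\delta_q\in\mathcal O\}|$ arises from the last integration, in which $h_1\gtrsim1$. Since $\int\mathsf m\lesssim1$, integration over $g$ finishes the proof.
\end{proof}

\section{Estimating the proportionality constants}\label{s4}

\subsection{Vectors concentrated near a hyperplane}

In this subsection vectors are written in the non-compact picture. The functions $\chi$ are smooth and supported in a fixed compact subset of $V^+\times(\fq_1\setminus\{0\})$.

\begin{lem}\label{base}
If $f\in L^p$, there are $l_0$ and $C_p(f)$ such that $u=|w|^{-\la-\rho}\chi$ satisfies
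\[
\|\theta_u\|_p\le C_p(f)\|\chi\|_{C^{l_0}}.
\]
If $X$ is compact and $\la\in i[1,\infty)$, we can take $l_0$ independent of $f$ and $C_{p_N}(f)\lesssim|\la|^{1/2}$.
\end{lem}

\begin{proof}
The first claim is the continuity of $u\mapsto\theta_u$. For the second, let $\mathsf D=(1+|\la|^{-2}\Delta_\bS)^N$, with $\Delta_\bS\ge0$ the round Laplacian. Define $\Phi_g\in L^2(\bS)$ by $\theta_{u'}(g)=\int\Phi_g\,\mathsf Du'$ for all $u'\in I(\la)$. By unitarity,
\[
\int_{\Gamma\bs G}\|\Phi_g\|_2^2\,dg=\operatorname{tr}\mathsf D^{-2}\lesssim|\la|^{N-1}.
\]
The operators $\mathsf D\pi(g)\mathsf D^{-1}$ are bounded on $L^2(\bS)$, uniformly in $\la$ and in $g$ from a compact set. Since $\Gamma\bs G$ is compact, all the norms $\|\Phi_g\|_2$ are comparable. Hence each is $O(|\la|^{(N-1)/2})$.

For small $v\in\fq$, define a real function $\varphi(v,\xi)$ by $\pi(\exp v)|\xi_1|^{-\la-\rho}=e^{(\la+\rho)\varphi(v,\xi)}$. Then $\mathsf D\pi(\exp v)u$ is $e^{\la\varphi}$ times an amplitude whose derivatives are controlled by those of $\chi$, uniformly in $\la$.

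The map $\xi\mapsto\nabla_v\varphi(0,\xi)\in\fq^*$ is $L$-equivariant on the open orbit $\{\xi_1\ne0\}$. It is non-zero, because $\fq_1$ does not annihilate $|w|^{-\la-\rho}$. At $e_1$, where $|\xi_1|$ is maximal, its value vanishes on $\fq\cap\mathfrak k$ and so is not isotropic. The $L$-orbit of a non-isotropic vector of $\F^{n-1,1}$ is open in a non-degenerate quadric of dimension $N-1$. Our map is therefore a local diffeomorphism onto a hypersurface with non-zero Gaussian curvature.

Theorem \ref{stein} now gives
\[
\|\theta_u(g\exp v)\|_{L^{p_N}(dv)}\lesssim|\la|^{\frac{N-1}2-\frac N{p_N}}\|\chi\|_{C^{l_0}}=|\la|^{1/2}\|\chi\|_{C^{l_0}}.
\]
Integrate the $p_N$-th power over $g$.
\end{proof}

From now on let $\eta>0$ be small, let $q,R\ge1$, and put
\begin{equation}\label{param}
\La=q^2R,\qquad\mu=\Im\la+\La^\eta,\qquad S=qR/\mu,\qquad\text{assuming }\ \mu\lesssim\min(q^2,qR).
\end{equation}
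We write $\lessapprox$ for an inequality that, for any $\eps>0$, holds with a factor $C\La^\eps$ once $\eta$ is small enough in terms of $\eps$. For a set $\cB$ of functions $\chi$ that is bounded in $C^\infty$, define
\[
u_\chi(y,w)=S^{\frac d2+\Re\la}|w|^{-i\mu}\chi(y,Sw),\qquad\Theta_\cB=\sup_{\chi\in\cB}|\theta_{u_\chi}|.
\]

\begin{lem}\label{theta}
\begin{enumerate}
\item For $2\le p\le p_N$ we have $\|\Theta_\cB\|_p\lessapprox C_p(f)S^{\iota(1-2/p)}$.
\item There is a bounded set $\cB'$ such that $\Theta_\cB(g)\le\Theta_{\cB'}(g\exp(v)l)$ whenever $v\in\fq$, $|v|\le c/(qR)$, and $l\in L$ is within $\La^{-\eta}$ of the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expanding $\chi$ in a Fourier series times a fixed cutoff, we reduce to a single $\chi$, with a bound involving finitely many of its derivatives. Let $y_S=\delta_{1/S}y\delta_S$. Choose $\chi_0\in C_c^\infty(V^+)$ of integral one, and separate variables by another Fourier series:
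\[
\chi_0(y')\,\chi(y\,y'_S,w)=\sum_k\psi_k(y)\chi_k(y',w).
\]
The terms decay rapidly in every $C^l$, uniformly in $S$. Put $u_k=|w|^{-i\mu}\chi_k$. Since $\frac d2-\rho=-\frac{N-2}2$, up to a factor of modulus one we have
\[
\theta_{u_\chi}=S^{\frac{N-2}2}\sum_k\cA_S^{\psi_k}\theta_{u_k}.
\]

The function $|w|^{-\la-\rho}$ is $L$-invariant, and $|\la+\rho-i\mu|\lesssim\La^\eta$. So differentiating $u_k$ costs a factor $O(\La^\eta)$ along $\fl$ and $O(\mu)$ along $\fq$. By Lemma \ref{base}, the norm $\|\theta_{u_k}\|_{p,\mu,l}$ is at most $\La^{\eta(l+l_0)}C_p(f)$ times a norm of $\chi_k$.

The gradient of $\mu\log|w|$ has size $\asymp\mu$ on the support of $\chi_k$. If $\widehat\kappa$ has small support, then $\theta_{u_k}^\flat$, formed at scale $\mu\ge\La^\eta$, is negligible by non-stationary phase. Apply Proposition \ref{avg}, choosing $\eta$ after $l$.

(2) It suffices to show that these group elements carry $u_\chi$ to $u_{\chi'}$ with $\chi'$ bounded. The element $\exp v$ moves $(y,Sw)$ by $O(c/\mu)$ in $C^\infty$, so $|w|^{-i\mu}$ and the cocycle change by bounded smooth factors. The element $l$ preserves $\{w=0\}$, so it moves $(y,Sw)$ by $O(\La^{-\eta})$. It fixes $|w|^{-\la-\rho}$, and it changes the remaining factor $|Sw|^{\la+\rho-i\mu}$ by a bounded smooth function.
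\end{proof}

\subsection{Test vectors}

\begin{prop}\label{main}
Assume \eqref{param}, with $\La$ large. There is a bounded set $\cB'$ such that
\[
\cE(\La)\lessapprox\La^{N-2}(qR)^2\sum\int_{\Gamma\bs G}\Theta_{\cB'}^2\,W_{q,R}.
\]
The sum runs over the weights attached to finitely many fixed points of $\Gamma_H\bs H$.
\end{prop}

\begin{proof}
Fix $0\le\psi\in C_c^\infty(\bS\setminus\{-e_n\})$ with $\psi(e_n)>0$. For a smooth function $\Phi$ on $\F^m$ put, in the compact picture,
\[
u[\Phi](\xi)=|\xi''|^{-\la-\rho}\psi(\delta_q\xi)\Phi(\xi').
\]
For $h\in\Gamma_H\bs H$, the distribution $\cT_h(\Phi)=\theta_{u[\Phi]}(h)$ is supported in $|\xi'|\lesssim1/q$.

\emph{Step 1: detecting the spectrum.} By \eqref{cayley}, the image of the measure $|\xi''|^{-2\rho}\psi(\delta_q\xi)\,d\xi$ under $\xi\mapsto\xi'$ is $q^{M-2\rho}\psi_q(q\xi')\,d\xi'$. Here $\psi_q$ is bounded in $C_c^\infty$, and $\psi_q\gtrsim1$ near $0$. On the support, $\nabla\log\cP(\xi',\omega)=\omega+O(1/q)$.

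Choose a Schwartz function $\Psi$ such that $\widehat\Psi$ equals $1$ on $\frac12\le|\zeta|\le1$ and is supported in $\frac14\le|\zeta|\le2$. For $\Phi=\Psi(\La(\cdot-\xi_0))$ with $|\xi_0|\le c/q$, and for $\La/2\le|\nu|\le\La$, we get
\[
|A_\nu u[\Phi](\omega)|=q^{M-2\rho}\La^{-M}\big(\psi_q(q\xi_0)+O(1/q)\big)\gtrsim q^{M-2\rho}\La^{-M}.
\]
Insert this in \eqref{bessel}, integrate over $\xi_0$, and apply Plancherel's theorem. This gives
\[
\sum_{\La/2\le|\nu_j|\le\La}|c_j|^2\lesssim q^{4\rho-M}\int_{\Gamma_H\bs H}\int_{\La/4\le|\zeta|\le2\La}|\widehat{\cT_h}(\zeta)|^2\,d\zeta\,dh.
\]

\emph{Step 2: passing to hyperplanes.} For $t\in\F$ put $\Psi_1(t)=(qS)^{d/2}|t|^{-i\mu}\chi_1(qS|t|)$, where $\chi_1\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac14,8]$. The gradient of $\log|t|$ is the inversion $t/|t|^2$, a diffeomorphism. Since $\mu qS=\La$, stationary phase gives $|\widehat\Psi_1(\zeta)|^2\gtrsim\La^{-d}$ for $\La/4\le|\zeta|\le2\La$.

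Let $\Phi_{\omega,t}(\xi')=\Psi_1(\omega^*\xi'-t)$, with $\omega$ a unit vector of $\F^m$. For $m=1$ take only $\omega=1$. Plancherel's theorem in $t$ and polar coordinates give
\[
\int_{\La/4\le|\zeta|\le2\La}|\widehat{\cT_h}|^2\lesssim\La^M\iint|\cT_h(\Phi_{\omega,t})|^2\,dt\,d\omega.
\]
Only $|t|\lesssim1/q$ contributes.

Let $h_0\in H$ be the transvection from $o$ to $te_1$, followed by a rotation of $\F^m$ taking $e_1$ to $\omega$. Then
\[
|\omega^*(h_0\xi)'-t|=|\xi_1|\,\frac{1-|t|^2}{|1+\bar t\xi_1|}.
\]
Moreover, $\delta_qh_0\delta_{1/q}$ lies within $O(q^{-2})$ of a compact subset of the stabilizer of $-e_n$. After composition with $\delta_{1/q}$, the fraction above, $|\xi''|$ and $\mathsf j$ are all $1+O(q^{-2})$ in $C^\infty$. Since $|\la|,\mu\lesssim q^2$, the powers of them that occur are bounded in $C^\infty$. Hence
\[
u[\Phi_{\omega,t}]=q^{\frac d2-\rho}(qS)^{-\Re\la}\,\pi(h_0\delta_{1/q})u_\chi,
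\]
with $\chi$ in a fixed bounded set $\cB$.

The integration over $h$ absorbs $h_0$. If $\Re\la\ne0$, then $qS=\La^{1-\eta}$. Altogether,
\begin{equation}\label{onH}
\cE(\La)\lessapprox q^{2\rho}(qR)^M\int_{\Gamma_H\bs H}\Theta_\cB(h\delta_{1/q})^2\,dh.
\end{equation}

\emph{Step 3: thickening.} Cover $\Gamma_H\bs H$ by finitely many small sets, and use the coordinates of Section \ref{s3} around each. By \eqref{position}, $\fh$ has a complement $\fq_{-1}\oplus\fc\oplus\fc'$ in $\fg$, with $\fc\subseteq\fq_0$ of dimension $N-M-d$ and $\fc'\subseteq\fl_{\le0}$. Consider the points
\[
g=h\exp(v_{-1}+v_0)\exp U,\qquad|v_{-1}|\le\frac cR,\quad|v_0|\le\frac c{qR},\quad|U|\le c\La^{-\eta},
\]
with $(v_{-1},v_0,U)$ in this complement. They lie in $\cH_R$, since $h\exp U\in\cH$.

Conjugation by $\delta_q$ divides $v_{-1}$ by $q$ and does not expand $v_0$ or $U$. By Lemma \ref{theta}(2),
\[
\Theta_\cB(h\delta_{1/q})\le\Theta_{\cB'}(g\delta_{1/q}y^{-1})
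\]
for all $y\in V^-$ within $c\La^{-\eta}$ of the identity. Averaging over $v_{-1},v_0,U,y$, we find that the local part of the integral in \eqref{onH} is
\[
\lessapprox R^d(qR)^{N-M-d}\int_{\cH_R}\int_B\Theta_{\cB'}(g\delta_{1/q}y^{-1})^2\,dy\,dg=R^d(qR)^{N-M-d}\int\Theta_{\cB'}^2W_{q,R}.
\]
Finally, $q^{2\rho}R^d(qR)^{N-d}=\La^{N-2}(qR)^2$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

The exponents $p_N/2$ and $N/2$ are conjugate. Let $d\ge4$ and take $q=R=\La^{1/3}$. Then \eqref{param} holds if $|\la|\lesssim\La^{2/3}$. Proposition \ref{main}, H\"older's inequality, Lemma \ref{theta} and Proposition \ref{weightH} give
\[
\cE(\La)\lessapprox\La^{N-2}q^4\cdot C_{p_N}(f)^2\cdot q^{-4}=C_{p_N}(f)^2\La^{N-2}.
\]
Summing over dyadic $\La\lesssim\sqrt T$ and using \eqref{stirling} proves Theorem \ref{B} for $\H$ and $\bO$.

If $X$ is compact and $a$ is large, Lemma \ref{base} gives $C_{p_N}(f)^2\lesssim a^{1/2}$. The condition $b_j\ge(1+a)^{3/2}$ ensures $|\la|\lesssim\La^{2/3}$, so Theorem \ref{A} follows. The remaining $f$ lie in finitely many finite-dimensional eigenspaces, to which Theorem \ref{B} applies.

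Now let $\F=\C$, $n\ge3$, and fix $f$. Lemma \ref{theta} gives $\|\Theta_{\cB'}\|_2\lessapprox1$ and $\|\Theta_{\cB'}\|_{p_N}^2\lessapprox(qR)^{2/n}$. In Lemma \ref{level} we may assume $W'\lesssim1$. Since $n\ge p_N=2+\frac2{n-1}$, for $R\le q$ we obtain
\[
\int\Theta_{\cB'}^2W_{q,R}\lessapprox R^{-2}+(qR)^{\frac2n}\big(R^{-2}q^{-2n+\frac2{n-1}}\big)^{\frac1n}=R^{-2}+q^{-2+\frac2{n-1}}.
\]
The choice $R=q^{(n-2)/(n-1)}$ gives $\cE(\La)\lessapprox\La^{N-2}q^2=\La^{N-2+\frac{2n-2}{3n-4}}$.

Alternatively, take $R=q^J$. Proposition \ref{weightC} gives
\[
\cE(\La)\lessapprox\La^{N-2}(qR)^{2+\frac2n}R^{-2+\frac Jn}=\La^{N-2+\sigma_J},\qquad\sigma_J=\frac1n\Big(J+\frac{2n+2}{J+2}\Big).
\]
For $J+2=\lceil\sqrt{2n+2}\,\rceil$ we have $n\sigma_J\le2\sqrt{2n+2}-1\le\sqrt{8n}$. This completes the proof of Theorem \ref{B}.\qed

\section{Optimality of the exponent}\label{s5}

\subsection{The examples}

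Consider the Hermitian form $-\sqrt2\,|x_0|^2+|x_1|^2+\dots+|x_n|^2$ over the standard $\mathbb Q(\sqrt2)$-form of $\F$. It defines a $\mathbb Q(\sqrt2)$-form of $G$; for $\F=\bO$ one takes the automorphism group of the associated Albert algebra. The group at the other real place is compact, and $H$, $L$ and $H\cap L$ are defined over $\mathbb Q(\sqrt2)$.

By the compactness criterion for arithmetic groups \cite{BHC}, a torsion-free congruence subgroup $\Gamma$ is cocompact in $G$ and meets these three subgroups cocompactly. Thus $\widetilde Y$, $\widetilde Z$ and $\widetilde Y\cap\widetilde Z$ project to compact cycles $Y$, $Z$ and $Y_0$.

Integration over $Z$ is not a smooth distribution on $X$. So infinitely many eigenfunctions $f$ satisfy $\int_Zf\ne0$ and $\la\in i\R$. Fix one of them.

\subsection{Proof of Theorem \ref{C}}

Choose a smooth function $u$ of $\Re\xi_n$ that vanishes near $-e_n$ and satisfies $u(\xi)+u(-\xi)=1$. Then $\theta_u$ is a function on the unit tangent bundle of $X$. Since $\xi\mapsto-\xi$ lies in $K\cap L$, its mean over the unit tangent bundle of $Z$ is half the mean of $f$ over $Z$. Define a function on $Y$ by
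\[
F(h)=\int_{K\cap H}\theta_u(hk\delta_{1/\La})\,dk.
\]
This is the average of $\theta_u$ over the unit normal vectors at $ho$, moved by the geodesic flow for time $\log\La$.

Along $Y_0$, these vectors form the unit normal bundle of $Y_0$ in $Z$. The images of this bundle under the geodesic flow equidistribute in the unit tangent bundle of $Z$, a standard consequence of mixing \cite{PP}. So the mean of $F$ over $Y_0$ has a non-zero limit.

The tangent space of $\widetilde Y$ at $o$ lies in $\fg_1+\fg_{-1}$, so $F$ has Lipschitz constant $O(\La)$. Since $Y_0$ has codimension $d$ in $Y$, it follows that $\|F\|_{L^2(Y)}^2\gtrsim\La^{-d}$.

For the same reason, $\Delta_Y^lF$ is given by the formula for $F$, with $u$ replaced by a vector $u'=O(\La^{2l})$ whose support is no larger. The vector $\pi(\delta_{1/\La})u'$ is supported near $e_n$ and has $L^1$-norm $O(\La^{2l-\rho})$. By \eqref{prop},
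\[
\Big|\int_YFg_j\Big|\lesssim|c_j|\,\La^{-\rho}(1+|\nu_j|/\La)^{-N}.
\]
The finitely many $g_j$ with $\nu_j\notin i\R$ contribute $O(\La^{-\rho})$. Indeed, on the open orbit $He_n$ the functional $u\mapsto\int\theta_ug_j$ is a matrix coefficient of the smooth vector $g_j$, and hence has a smooth density.

Since $2\rho-d=N-2$, Parseval's identity gives
\[
\La^{N-2}\lesssim1+\sum_j|c_j|^2(1+|\nu_j|/\La)^{-2N}.
\]
This is incompatible with $\sum_{|\nu_j|\le\La}|c_j|^2=o(\La^{N-2})$. Theorem \ref{C} follows from \eqref{stirling}.\qed

\appendix
\section{Results from harmonic analysis}

The first result is the case $q=p$ of \cite[Theorem 1.1]{GOZZ}. For a single non-degenerate form it is due to Bourgain--Demeter \cite{BD}.

\begin{thm}\label{gozz}
Let $Q$ be a tuple of $k'\ge1$ linearly independent quadratic forms on $\R^k$, and let $p\ge2$. For a subspace $E\subseteq\R^k$ and a $j$-dimensional subspace of the span of the forms, let $E_0$ be the common radical of their restrictions to $E$. Assume that always
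\begin{equation}\label{crit}
(\dim E_0-\codim E)(p-2)\le4(k'-j).
\end{equation}
Let $\tau$ run through the points of $D^{-1}\Z^k$ in a fixed bounded set. Let $f_\tau$ have Fourier support within $O(D^{-2})$ of $\{(t,Q(t)):t=\tau+O(1/D)\}$. Then for every $\eps>0$,
\[
\Big\|\sum_\tau f_\tau\Big\|_p\lesssim D^{k(\frac12-\frac1p)+\eps}\Big(\sum_\tau\|f_\tau\|_p^p\Big)^{1/p}.
\]
\end{thm}

We verify \eqref{crit} in the two cases of Lemma \ref{dec}. For a non-degenerate form, $j=1$ gives $\dim E_0\le\codim E$. The case $j=0$ requires $k(p-2)\le4$, which for $k=N-2$ is $p\le p_N$.

For the cross product we have $k=2k'=2(d-1)$, and \eqref{crit} holds for all $p\le4$. This is clear for $j=0$. For $e\ne0$, the form $\langle e,z\times s\rangle$ has radical $\R e\oplus\R e$. Hence $\dim E_0-\codim E\le2$ when $j>0$, which settles $0<j<k'$.

Finally let $j=k'$. If $E_0$ meets some $\R e\oplus\R e$ trivially, then $\dim E_0\le\codim E$. Otherwise $E_0$ contains a non-zero vector $(\alpha_ee,\alpha'_ee)$ for every $e$. All the forms vanish on $E_0$, so
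\[
(\alpha_e\alpha'_{\tilde e}-\alpha_{\tilde e}\alpha'_e)\,e\times\tilde e=0 .
\]
Thus the ratio $\alpha_e:\alpha'_e$ is a constant $\alpha:\alpha'$, and $E_0$ contains $E_1=\{(\alpha e,\alpha'e):e\in\Im\F\}$. The common orthogonal complement of $E_1$ is $E_1$ itself. So $E=E_0=E_1$, and $\dim E_0=\codim E$.

\begin{thm}[{Stein \cite[Ch.~IX, \S2]{St}}]\label{stein}
Let $\varphi(v,\xi)$ be a real smooth function on $\R^N\times\R^{N-1}$, and let $\alpha$ be a smooth amplitude supported in a fixed compact set. Suppose that on this set each map $\xi\mapsto\nabla_v\varphi(v,\xi)$ is an immersion whose image has non-zero Gaussian curvature. Then for $t\ge1$ and $p\ge\frac{2(N+1)}{N-1}$,
\[
\Big\|\int e^{it\varphi(v,\xi)}\alpha(v,\xi)\Phi(\xi)\,d\xi\Big\|_{L^p(dv)}\lesssim t^{-N/p}\|\Phi\|_2.
\]
The constant depends on $\varphi$ and on finitely many derivatives of $\alpha$.
\end{thm}

\begin{thebibliography}{99}\small
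\bibitem{BR02} J.~Bernstein and A.~Reznikov, \emph{Sobolev norms of automorphic functionals}, Int. Math. Res. Not. (2002), 2155--2174.
\bibitem{BR04} J.~Bernstein and A.~Reznikov, \emph{Estimates of automorphic functions}, Mosc. Math. J. \textbf{4} (2004), 19--37.
\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.
\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.
\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.
\bibitem{FS} J.~Frahm (M\"ollers) and F.~Su, \emph{Upper bounds for geodesic periods over rank one locally symmetric spaces}, Forum Math. \textbf{30} (2018), 1065--1077. Statements and numbering are quoted from arXiv:1709.00935.
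\bibitem{GOZZ} S.~Guo, C.~Oh, R.~Zhang and P.~Zorin-Kranich, \emph{Decoupling inequalities for quadratic forms}, Duke Math. J. \textbf{172} (2023); arXiv:2011.09451.
\bibitem{LM} E.~Lindenstrauss and A.~Mohammadi, \emph{Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$}, Invent. Math. \textbf{231} (2023).
\bibitem{MO} J.~M\"ollers and B.~{\O}rsted, \emph{Estimates for the restriction of automorphic forms on hyperbolic manifolds to compact geodesic cycles}, arXiv:1308.0298.
\bibitem{MOO} J.~M\"ollers, B.~{\O}rsted and Y.~Oshima, \emph{Knapp--Stein type intertwining operators for symmetric pairs}, Adv. Math. \textbf{294} (2016), 256--306.
\bibitem{PP} J.~Parkkonen and F.~Paulin, \emph{Skinning measures in negative curvature and equidistribution of equidistant submanifolds}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1310--1342.
\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
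\bibitem{Su} F.~Su, \emph{Upper bounds for geodesic periods over hyperbolic manifolds}, Internat. J. Math. \textbf{29} (2018), 1850009.
\bibitem{Ve} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.
\bibitem{Wa} N.~Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.
\end{thebibliography}

\end{document}
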